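\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\cO{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\fX{{\mathfrak X}}
\def\fT{{\mathfrak T}}
\def\fp{{\mathfrak p}}
\def\fk{{\mathfrak k}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\s{\sigma}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Locally symmetric varieties and Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext[1]{\ MSC 14J42, 14B20, 32M15, 53D12}

\begin{abstract}
Projective spaces and complex tori occur in every dimension as Lagrangian
submanifolds of compact hyperk\"ahler manifolds. We prove that compact ball
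quotients occur only in dimension one. More generally we determine, up to
finite \'etale covers, which compact quotients of bounded symmetric domains
admit a Lagrangian immersion in a projective symplectic manifold: they are
the products of curves immersed in K3 or abelian surfaces. The proof compares
all the formal symplectic manifolds that contain a given variety $L$ as a
Lagrangian. When $L$ is an irreducible locally symmetric variety of dimension
at least two, the cotangent bundle is the only one. When $K_L$ is ample, the
cotangent bundle never occurs inside a projective variety.
\end{abstract}

\section{Introduction}

\subsection*{1.1 Background}

Let $X$ be a complex manifold of dimension $2n$ with a holomorphic symplectic
form $\s$. An immersion $i:L\ra X$ of a connected projective $n$-fold is
{\it Lagrangian} if $i^*\s=0$. Any $L$ is Lagrangian in its own cotangent
bundle. It is a basic problem to decide which $L$ are Lagrangian in a
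{\it compact} $X$. For $n=1$ this contains the problem of recognizing curves
on K3 surfaces, where obstructions were found by Wahl \cite{Wa} and by
Beauville and M\'erindol \cite{BM}.

In higher dimension, two of the three kinds of complex space forms are well
understood. Lagrangian projective spaces are the centers of Mukai's flops
\cite{Mu}, and their neighborhoods are the same as in the cotangent bundle,
see \cite{AV}. Lagrangian tori in a compact hyperk\"ahler manifold are fibers
of almost holomorphic Lagrangian fibrations, by Greb, Lehn and Rollenske
\cite{GLR} and Hwang and Weiss \cite{HW}. This leaves the ball quotients.
More generally, call {\it locally symmetric variety} a compact quotient
$L=\Gamma\backslash D$ of a bounded symmetric domain by a discrete group
acting freely. We consider the following question:

\smallskip

{\it Which locally symmetric varieties are Lagrangian in a projective
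symplectic manifold?}

\smallskip

To our knowledge this was undecided even for ball quotient surfaces.
Lagrangians of general type do exist: Voisin showed that the Fano surface of a
cubic threefold is Lagrangian in the variety of lines of a cubic fourfold
containing the threefold \cite{Voi}. For the Fermat cubic threefold this
surface is even a smooth compactification of a ball quotient, by a theorem of
Roulleau \cite{Rou}. The relation $i^*c(T_X)=c(T_L)c(\Omega^1_L)$ excludes
ball quotients of dimension $\ge 2$ when $X$ is an abelian variety. But it
depends on $X$, and even for abelian varieties it gives nothing for quotients
of a polydisc.

\subsection*{1.2 Summary of the results in the paper}

A locally symmetric variety is {\it irreducible} if none of its finite \'etale
covers is a product of two locally symmetric varieties of positive dimension.
Our answer to the question is Theorem \ref{main}:

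\smallskip

{\it A locally symmetric variety has a finite \'etale cover with a Lagrangian
immersion in a projective symplectic manifold if and only if it has a finite
\'etale cover which is a product of curves, each admitting an immersion in a
K3 or abelian surface. In particular an irreducible locally symmetric variety
of dimension $\ge 2$ is never Lagrangian.}

\smallskip

The last assertion also holds for submanifolds of non projective compact
hyperk\"ahler manifolds, see Corollary \ref{kahler}. Moreover such a variety
cannot be a factor or a smooth fiber of a Lagrangian, see Theorem \ref{iso}.

We fix $L$ and let the ambient variety vary. In \S 2 we describe the formal
symplectic manifolds containing $L$ as a Lagrangian in terms of the groups
$H^1(L,S^kT_L)$, $k\ge 2$. A Dolbeault version of this description appears in
the work of Kapustin and Rozansky \cite{KR}. In \S 3 we obtain a general
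obstruction:

\smallskip

{\it If $K_L$ is ample and $L$ is Lagrangian in a projective symplectic
manifold, then its formal neighborhood is not symplectically isomorphic to the
one in the cotangent bundle. Hence $H^1(L,S^kT_L)\ne 0$ for some $k\ge 2$},
see Theorem \ref{dil}.

\smallskip

Otherwise the dilations of the cotangent bundle would give algebraic
self-correspondences of $X$, of the type studied by Voisin in \cite{Voi2},
multiplying $\s$ by arbitrary constants. Their algebraicity comes from the
counting argument of Hartshorne \cite{Ha}, as used by Bost \cite{Bo} and by
Bogomolov and McQuillan \cite{BMQ}.

In \S 4 we show that all the groups $H^1(L,S^kT_L)$, $k\ge 1$, vanish for an
irreducible locally symmetric variety of dimension $\ge 2$. For $k=1$ this is
the rigidity theorem of Calabi and Vesentini \cite{CV}, and of Matsushima and
Shimura \cite{MS} for the polydisc, and we follow the Bochner method of
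\cite{CV}. The applications are drawn in \S 5.

\section{Symplectic neighborhoods of a projective manifold}

\subsection*{2.1 The gluing group}

Let $L$ be a connected complex projective manifold of dimension $n\ge 1$, with
its classical topology. A {\it symplectic neighborhood} of $L$ is a smooth
formal manifold $\fX$ along $L$, whose structure sheaf is locally
$\cO_L[[\xi_1,\ldots ,\xi_n]]$, together with a closed non degenerate two-form
that restricts to zero on $L$. Isomorphisms are required to preserve the form
and to be the identity on $L$. If $I$ is the ideal of $L$, the form identifies
$I^k/I^{k+1}$ with $S^kT_L$.

An immersion is locally an embedding, so it has a formal neighborhood. For a
Lagrangian immersion this is a symplectic neighborhood. The {\it standard} one
is the completion $\fT_L$ of the cotangent bundle along the zero section. Its
structure sheaf is $\prod_{k\ge 0}S^kT_L$, and its form is
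$\s_0=\sum d\xi_j\wedge dx_j$. Let $\cG$ be the sheaf of automorphisms
of $\fT_L$.

\begin{lemm}\label{loc}
Every symplectic neighborhood is locally standard. The exponentials of
Hamiltonian vector fields define a bijection $\prod_{k\ge 2}S^kT_L\ra\cG$. The
image $\cG^k$ of $\prod_{j\ge k}S^jT_L$ is a normal subgroup, and
$\cG^k/\cG^{k+1}\simeq S^kT_L$ is central in $\cG/\cG^{k+1}$.
\end{lemm}

\proof In local coordinates $(x,\xi)$, give weight one to $\xi_j$ and
$d\xi_j$, and let $E=\sum\xi_j\partial/\partial\xi_j$. A closed form $\tau$ of
weight $k>0$ equals $d(\iota_E\tau)/k$. The given two-form has no part of
weight zero, and its part of weight one is $d(\sum a_{jl}(x)\xi_l\,dx_j)$. The
matrix $(a_{jl})$ is invertible by non degeneracy, so after a linear change of
the $\xi_l$ this part is $\s_0$. A term $d\beta$ of weight $k\ge 2$ is removed,
modulo higher weights, by the exponential of the vector field $v$ of weight
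$k-1$ with $\iota_v\s_0=-\beta$. These changes converge $I$-adically, which
proves the first claim.

A section $g$ of $\cG$ acts trivially on $I/I^2=T_L$, hence on every
$I^j/I^{j+1}$. So $v=\log g$ is a well defined symplectic vector field with
$v(I^j)\subset I^{j+1}$ for all $j\ge 0$. The closed form $\iota_v\s_0$ has
weights $\ge 2$, and is the differential of a unique function in $I^2$. The
converse and the remaining claims follow from $\{I^j,I^k\}\subset I^{j+k-1}$
and the Campbell-Hausdorff formula. \qed

Thus $\fX$ is given by a \v Cech cocycle $g$ with values in $\cG=\cG^2$, on a
finite Stein covering of $L$. Such a covering computes the cohomology of all
the bundles $S^kT_L$.

\begin{prop}\label{lin}
If $H^1(L,S^kT_L)=0$ for all $k\ge 2$, every symplectic neighborhood of $L$ is
standard.
\end{prop}

\proof Suppose that $g$ has values in $\cG^k$. Its image in $S^kT_L$ is a
coboundary. After changing the local trivializations by sections of $\cG^k$,
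it therefore has values in $\cG^{k+1}$. The successive changes converge. \qed

\subsection*{2.2 Neighborhoods of a product}

\begin{prop}\label{split}
Let $L=L_1\times L_2$, with $H^0(L_j,S^kT_{L_j})=0$ for $j=1,2$ and all
$k\ge 1$. Then every symplectic neighborhood of $L$ is a product of symplectic
neighborhoods of $L_1$ and $L_2$.
\end{prop}

\proof Write $T_j=T_{L_j}$, so that
$S^kT_L=\bigoplus_{a+b=k}S^aT_1\boxtimes S^bT_2$. By the K\"unneth formula,
$H^1(L,S^aT_1\boxtimes S^bT_2)=0$ when $a,b>0$. For $k>0$ the pull-back
$$H^q(L_j,S^kT_j)\lra H^q(L,p_j^*S^kT_j)$$
is bijective for $q=1$ and injective for $q=2$.

Choose finite Stein coverings of $L_1$ and $L_2$, fine enough for the
neighborhood to be given by a cocycle $g$ on the product covering. The gluing
groups $\cG_1$, $\cG_2$ of the factors embed in $\cG$ and commute. Suppose that
$g\equiv g_1g_2$ modulo $\cG^k$, where $g_j$ is a $1$-cochain on $L_j$ with
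values in $\cG_j$ which is a cocycle modulo $\cG_j^k$. For $k=2$ this holds
with $g_j=1$.

Modulo $\cG^{k+1}$ we have $g=g_1g_2\exp(c)$ for a $1$-cochain
$c=\sum c_{a,b}$ with values in $S^kT_L$. The failure of $g_j$ to be a cocycle
modulo $\cG_j^{k+1}$ is a $2$-cochain $o_j$ with values in $S^kT_j$. By
centrality,
$$\delta c=-p_1^*o_1-p_2^*o_2.$$
So for $a,b>0$ the component $c_{a,b}$ is a cocycle, hence a coboundary.
Moreover $p_1^*o_1$ is a coboundary, hence so is $o_1$. After modifying $g_1$
by a cochain with values in $\cG_1^k$ we may assume that $o_1=0$. Then
$c_{k,0}$ is a cocycle. It is cohomologous to the pull-back of a cocycle on
$L_1$, which we absorb in $g_1$. We treat $c_{0,k}$ in the same way.

Now $c$ is a coboundary, and a change of trivializations by sections of
$\cG^k$ gives our hypothesis for $k+1$. In the limit $g=g_1g_2$, where $g_1$
and $g_2$ are cocycles. \qed

\section{Symplectic neighborhoods inside projective varieties}

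\subsection*{3.1 Algebraization}

In this section $K_L$ is ample.

\begin{lemm}\label{van}
For each line bundle $A$ on $L$ there is an integer $c>0$ such that
$H^0(L,S^kT_L\ot A^m)=0$ whenever $m\ge 0$ and $k>cm$.
\end{lemm}

\proof By the theorem of Aubin and Yau \cite{Yau}, $L$ has a K\"ahler-Einstein
metric. Hence $S^kT_L\ot A^m$ is semistable with respect to $K_L$, see
\cite{Ko}. Its slope is $mA\cdot K_L^{n-1}-kK_L^n/n$, which is negative for
$k>cm$ if $c$ is large. \qed

Taking $m=0$, we see that Proposition \ref{split} applies to products of
manifolds with ample canonical bundle.

\begin{prop}\label{alg}
Let $\fX$ be a symplectic neighborhood of $L$, and $\varphi:\fX\ra X$ a formal
immersion in a projective manifold of any dimension. Let $Y\subset X$ be the
Zariski closure of its image. Then $Y$ is irreducible of dimension $2n$, and
$\varphi$ lifts to a projective resolution $\tilde Y$ of $Y$. The lift
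identifies $\fX$ with the formal neighborhood of an immersion $L\ra\tilde Y$.
\end{prop}

\proof Embed $X$ in a projective space, and let $A=\varphi^*\cO(1)_{|L}$. By
definition, the homogeneous coordinate ring of $Y$ injects in
$\bigoplus_mH^0(\fX,\varphi^*\cO(m))$. This ring is a domain, as one sees from
the leading terms for the $I$-adic filtration. The same filtration and Lemma
\ref{van} give
$$h^0(\fX,\varphi^*\cO(m))\le\sum_{k=0}^{cm}h^0(L,S^kT_L\ot A^m)
=h^0(L,S^{cm}(T_L\oplus\cO_L)\ot A^m).$$
The last number counts the sections of the $m$-th power of a fixed line bundle
on a $\PP^n$-bundle over $L$, so it is $O(m^{2n})$. Hence $\dim Y\le 2n$.

Let $p\in L$ and $y=\varphi(p)$. Since $\varphi$ is an immersion, the map
$\hat\cO_{Y,y}\ra\CC[[x,\xi]]$ given by Taylor expansion at $p$ is onto.
Therefore $\dim Y=2n$ and the kernel is a minimal prime. It defines a smooth
analytic branch of $Y$ at $y$. The equations of this branch pull back to
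sections of $\cO_{\fX}$ with zero Taylor series at $p$, and these vanish near
$p$. So near $p$, $\varphi$ maps $\fX$ into this branch and is an isomorphism
on completions.

The branch is a smooth open subset of the normalization of $Y$, and we get
local lifts of $\varphi$ to the normalization. They glue because the branch is
determined by $\varphi$ at each point of $L$. Finally we resolve the
normalization without changing its smooth locus. \qed

\subsection*{3.2 The obstruction given by the dilations}

It is convenient to allow the symplectic form to degenerate away from $L$.
We say that $L$ is {\it weakly Lagrangian} if there is an immersion $i:L\ra X$
in a projective manifold of dimension $2n$, and a holomorphic two-form $\s$ on
$X$, non degenerate along $i(L)$, such that $i^*\s=0$. Such a form is closed,
so the formal neighborhood of $i$ is a symplectic neighborhood.

\begin{theo}\label{dil}
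Let $K_L$ be ample, and let $\s$ be a holomorphic two-form on a projective
manifold $X$. There is no morphism $\varphi:\fT_L\ra X$ such that
$\varphi^*\s=\s_0$. In particular, if $L$ is weakly Lagrangian then
$H^1(L,S^kT_L)\ne 0$ for some $k\ge 2$.
\end{theo}

\proof Suppose that $\varphi$ exists. It is an immersion since $\s_0$ is non
degenerate. By Proposition \ref{alg} its image has a Zariski closure $Y$ of
dimension $2n$, on which $\s^n$ does not vanish identically. So
$$V=\int_Y\s^n\wedge\bar\s^n$$
is finite and non zero.

For $t\in\CC^*$, let $m_t$ be the dilation $(x,\xi)\mapsto (x,t\xi)$ of
$\fT_L$, so that $m_t^*\s_0=t\s_0$. Apply Proposition \ref{alg} to
$$(\varphi,\ \varphi\circ m_t):\ \fT_L\lra X\times X.$$
We obtain a connected projective manifold $Z$ of dimension $2n$, with two maps
$q_1,q_2$ to $X$. Both have image $Y$, since $m_t$ is invertible, so both are
generically finite over $Y$. The holomorphic forms $q_2^*\s$ and $t\,q_1^*\s$
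have the same Taylor series at the points coming from $L$, hence they are
equal. Integrating over $Z$ we find
$$\deg(q_2)\,V=|t|^{2n}\deg(q_1)\,V.$$
This is impossible when $|t|^{2n}$ is irrational. The last assertion follows
from Proposition \ref{lin}. \qed

\begin{prop}\label{fact}
Let $L=L_1\times\cdots\times L_r$ be weakly Lagrangian, with $K_L$ ample. Then
each $L_j$ is weakly Lagrangian. If $L_j$ is a curve, it admits an immersion
in a projective K3 surface or in an abelian surface.
\end{prop}

\proof By Proposition \ref{split} the formal neighborhood of $L$ in $X$ is a
product $\fX_1\times\cdots\times\fX_r$. Fixing a point in each $L_l$, $l\ne j$,
we get an immersion $\fX_j\ra X$ along which $\s$ pulls back to the symplectic
form of $\fX_j$. Proposition \ref{alg} gives the first claim.

Suppose that $C=L_j$ is a curve. We have an immersion $i:C\ra S$ in a smooth
projective surface, and a holomorphic two-form on $S$ whose divisor $K$ is
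disjoint from $C_0=i(C)$. The normal bundle of $i$ is $K_C$, which has positive
degree and maps non trivially to $i^*\cO_S(C_0)$. So $C_0^2>0$, and $C_0$ is
nef. Since $K\cdot C_0=0$, the Hodge index theorem shows that no system $|mK|$
has a moving part.

Thus $S$ has Kodaira dimension zero and $p_g>0$, and its minimal model $S_0$ is
a K3 or abelian surface. The curves contracted by $S\ra S_0$ lie in $K$, so
$C\ra S_0$ is still an immersion. \qed

\section{Symmetric tensors on locally symmetric varieties}

\subsection*{4.1 A lemma on the isotropy representation}

Let $D=D_1\times\cdots\times D_s$ be a bounded symmetric domain, decomposed
into irreducible factors. The complexified Lie algebra of its automorphism
group is $\fp^-\oplus\fk\oplus\fp^+$, where $\fp^+=\bigoplus\fp_i^+$ is the
holomorphic tangent space at a base point. The subalgebras $\fp^{\pm}$ are
abelian, and dual to each other for the Killing form $B$. Each $\fp_i^{\pm}$ is
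an irreducible $\fk$-module, and there is a central element $H\in\fk$ acting by
$\pm 1$ on $\fp^{\pm}$.

\begin{lemm}\label{lie}
Let $u:\fp^-\ra\fp^+$ be a linear map such that $[v,u(w)]=[w,u(v)]$ for all
$v,w\in\fp^-$. Then $u$ lies in the sum of the spaces
$Hom(\fp_i^-,\fp_i^+)$ for which $D_i$ is a disc.
\end{lemm}

\proof Let $b(v,w)=B(v,u(w))$. For $A\in\fk$, the expression
$$b([A,v],w)=B(A,[v,u(w)])$$
is symmetric in $v$ and $w$. Taking $A=H$ shows that $b$ is symmetric. It
follows that every $A\in\fk$ acts on $\fp^-$ as a $b$-selfadjoint operator.
The components of $H$ act, up to sign, as the projections on the $\fp_i^-$. So
these subspaces are orthogonal for $b$, and we may assume $D$ irreducible.

The kernel of $b$ is $\fk$-stable, so $b$ is non degenerate unless $u=0$. A
commutator of selfadjoint operators is skew. Hence if $u\ne 0$, the elements
of $[\fk,\fk]$ act as zero. The irreducible module $\fp^-$ then has dimension
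one. \qed

\subsection*{4.2 The vanishing theorem}

\begin{theo}\label{cv}
Let $L=\Gamma\backslash D$ be an irreducible locally symmetric variety of
dimension $\ge 2$. Then $H^1(L,S^kT_L)=0$ for all $k\ge 1$.
\end{theo}

\proof Cohomology injects in that of a finite \'etale cover, so we may assume
that $\Gamma\subset\prod Aut(D_i)^{\circ}$. It is enough to treat the bundle
$T_L^{\ot k}$, of which $S^kT_L$ is a direct summand. We use the K\"ahler metric
defined by $B$. Let $\Theta$ be the curvature of $T_L^{\ot k}$, and $\nabla'$
the $(1,0)$-part of its Chern connection.

Let $u$ be a harmonic $(0,1)$-form with values in $T_L^{\ot k}$. At a point,
choose an orthonormal basis $e_1,\ldots ,e_n$ of $\fp^+$ and let
$u_j=u(\bar e_j)$. The Bochner-Kodaira-Nakano identity (\cite{De}, Ch.~VII)
reads
$$0=\|\nabla'u\|^2+\int_LQ(u),\qquad
Q(u)=\sum_{j,l}\Big(\langle\Theta_{j\bar l}u_j,u_l\rangle
-\langle\Theta_{j\bar j}u_l,u_l\rangle\Big).$$

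First let $k=1$. Then
$\Theta_{j\bar l}w=-[[e_j,\bar e_l],w]=-[e_j,[\bar e_l,w]]$. If we endow $\fk$
with the positive Hermitian form $-B(A,\bar A')$, we get
$$\langle\Theta_{j\bar l}w,w'\rangle=-\langle[\bar e_l,w],[\bar e_j,w']\rangle,
\qquad
Q(u)=\frac12\sum_{j,l}\big|\,[\bar e_j,u_l]-[\bar e_l,u_j]\,\big|^2.$$
So $Q\ge 0$, and its null space is described by Lemma \ref{lie}.

For arbitrary $k$ the curvature is a sum of $k$ terms, each acting on one
factor of the tensor product. Accordingly $Q$ is a sum of $k$ non negative
forms of the type above, the other factors being parameters. Each of them must
vanish on $u$, and $\nabla'u=0$. We apply Lemma \ref{lie} to each factor in
turn. The component of $u$ in
$Hom(\fp_i^-,\fp_{i_1}^+\ot\cdots\ot\fp_{i_k}^+)$ is then zero unless $D_i$ is
a disc and $i_1=\cdots =i_k=i$. So on $D$ we have
$$u=\sum_{D_i\ {\rm disc}}f_i\;d\bar z_i\ot(\partial/\partial z_i)^{\ot k}.$$

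The equations $\bar\partial u=0$ and $\nabla'u=0$ imply that
$\partial f_i/\partial\bar z=\partial f_i/\partial z=0$ for every coordinate
$z$ on a factor other than $D_i$. The $i$-th term is thus the pull-back of a
tensor on $D_i$, invariant under the projection of $\Gamma$ to $Aut(D_i)$.
Since $D\ne D_i$ and $\Gamma$ is an irreducible lattice, this projection is
dense (\cite{Ra}, Ch.~V). So the tensor is invariant under $Aut(D_i)$. But the
rotations about a point act on $d\bar z_i\ot(\partial/\partial z_i)^{\ot k}$ by
a non trivial character. Hence $f_i=0$, and $u=0$. \qed

\section{Application: Lagrangian and isotropic immersions}

\subsection*{5.1 Locally symmetric Lagrangians}

Every locally symmetric variety has ample canonical bundle, and has a finite
\'etale cover which is a product of irreducible ones (\cite{Ra}, Ch.~V). We can
now answer the question of the introduction.

\begin{theo}\label{main}
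For a locally symmetric variety $L$, the following are equivalent:
\begin{enumerate}
\item some finite \'etale cover of $L$ admits a Lagrangian immersion in a
projective symplectic manifold;
\item some finite \'etale cover of $L$ is weakly Lagrangian;
\item some finite \'etale cover of $L$ is a product of curves, each of which
admits an immersion in a projective K3 surface or in an abelian surface.
\end{enumerate}
\end{theo}

\proof Clearly (1) implies (2). A product of immersed curves in symplectic
surfaces is Lagrangian in the product of these surfaces, so (3) implies (1).

Assume (2). A finite \'etale cover of a weakly Lagrangian manifold is weakly
Lagrangian, so we may suppose that $L=L_1\times\cdots\times L_r$ with each
$L_j$ irreducible. By Proposition \ref{fact} each $L_j$ is weakly Lagrangian.
By Theorems \ref{dil} and \ref{cv} it has dimension one. The second part of
Proposition \ref{fact} gives (3). \qed

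\noindent {\it Remark}.
Condition (2) covers Lagrangian immersions in the smooth locus of a projective
variety with symplectic singularities, since the form extends to a resolution.
The theorem does not say which of the products in (3), if any, are Lagrangian
in an {\it irreducible} symplectic manifold of dimension $\ge 4$. We leave this
question open.

\begin{coro}\label{kahler}
A compact irreducible hyperk\"ahler manifold $X$, projective or not, has no
Lagrangian submanifold $L$ which is an irreducible locally symmetric variety of
dimension $\ge 2$. In particular this excludes all compact ball quotients of
dimension $\ge 2$.
\end{coro}

\proof Let $\Lambda$ be the kernel of $H^2(X,\QQ)\ra H^2(L,\QQ)$. By Voisin's
theorem \cite{Voi}, $L$ deforms to a Lagrangian submanifold $L_t$ of every
small deformation $X_t$ whose period lies in $\Lambda_{\CC}$. Since
$H^1(L,T_L)=0$, we have $L_t\simeq L$.

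By the local Torelli theorem, every plane in $\Lambda_{\RR}$ close to the span
of ${\rm Re}\,\s$ and ${\rm Im}\,\s$ is the period plane of such an $X_t$.
Choose a plane defined over $\QQ$. Its orthogonal $H^{1,1}(X_t,\RR)$ is then
defined over $\QQ$ and contains a rational K\"ahler class. So $X_t$ is
projective, contradicting Theorems \ref{dil} and \ref{cv}. \qed

\subsection*{5.2 Fibers of Lagrangian and coisotropic submanifolds}

An immersion $i:L\ra X$ in a symplectic manifold is {\it isotropic} if
$i^*\s=0$. Its normal bundle $N$ then fits in an exact sequence
$$0\lra F\lra N\lra\Omega^1_L\lra 0,\qquad F=T_L^{\perp}/T_L.$$
The bundle $F$ is an iterated extension of trivial line bundles in two natural
cases. The first is that of a submanifold $L$ with trivial normal bundle in a
Lagrangian $M$, for example a factor of $M$ or a smooth fiber of a fibration of
$M$. Here $F$ is an extension of $N_{L/M}^*$ by $N_{L/M}$. The second is that
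of a smooth fiber of the characteristic fibration of an algebraically
coisotropic submanifold $M$, where $F=N_{L/M}$ is trivial.

\begin{theo}\label{iso}
An irreducible locally symmetric variety $L$ of dimension $\ge 2$ admits no
isotropic immersion in a projective symplectic manifold $X$ for which $F$ is an
iterated extension of trivial line bundles.
\end{theo}

\proof By Theorem \ref{cv}, $H^1(L,S^kT_L\ot F)=0$ for all $k\ge 1$. The case
$k=1$ gives a splitting $N=\Omega^1_L\oplus F$. We construct a smooth formal
submanifold $\fX$ of the formal neighborhood of $i$, containing $L$, in which
$L$ has normal bundle $\Omega^1_L$.

Let $I$ be the ideal of $L$. On a finite Stein covering, choose coordinates
$(x,\xi,\eta)$ such that $I=(\xi,\eta)$ and the subbundle $\Omega^1_L\subset N$
is defined by $d\eta=0$. The local solutions are the graphs $\eta=f(x,\xi)$,
with $f$ of order $\ge 2$ in $\xi$. Any two of them agree modulo $I^2$. If we
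have local solutions that agree modulo $I^k$ on the overlaps, their differences
modulo $I^{k+1}$ form a $1$-cocycle with values in $S^kT_L\ot F$. It is a
coboundary, so we can correct the terms of order $k$ to make them agree modulo
$I^{k+1}$. In the limit we obtain $\fX$.

The restriction of $\s$ to $\fX$ is non degenerate, because $T_L$ is isotropic
and pairs perfectly with $\Omega^1_L\subset N$. So $\fX$ is a symplectic
neighborhood of $L$. It is standard by Proposition \ref{lin} and Theorem
\ref{cv}. The map $\fX\ra X$ then contradicts Theorem \ref{dil}. \qed

\end{document}
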